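# A Square-Root Law for Covariance Estimation, with Application to Separable Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structure is imposed on the covariance of a random surface in the hope that few replicates will then suffice. We determine how few. We show that every covariance model of dimension $d$ can be estimated to relative Hilbert–Schmidt error $\varepsilon$ from $O(\sqrt d/\varepsilon^2)$ observations, provided the data have bounded kurtosis. The model may be any subset of the Hilbert–Schmidt operators, and nothing is assumed about the ambient dimension or the spectrum. The result is an oracle inequality, requires only fourth moments, and cannot be improved in general. It covers sample sizes far below the entropy of the model, where least squares can fail. The proof rests on second differences of mutual information and on repeated compression of the unknown parameter into simulated data. For sums of $R$ separable terms on a $K\times K$ grid, the minimax sample size is of order $K\sqrt R/\varepsilon^2$, and it stays nearly linear in $K$ on domains of any fixed dimension. The law extends to the trace norm. In that norm the truncated separable expansion can need $K^2$ observations, whereas a simple reweighting of it is minimax optimal.

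## 1 Introduction

We study the number of independent replicates $X_1,\dots,X_N$ needed to estimate a structured covariance operator $C$. Our guiding example is a random surface recorded on a $K_1\times K_2$ grid, with $K=\max(K_1,K_2)$. Masak, Sarkar and Panaretos [14] proposed to write

$$C=\sum_{r\ge1}\sigma_r\,A_r\,\tilde\otimes\,B_r \tag{1.1}$$

and to estimate $C$ by keeping $R$ terms of the same expansion of the empirical covariance. Their simulations show large gains in the relative error $\|\widehat C-C\|_2/\|C\|_2$. Their theory assumes only a fourth moment, but it bounds the error by a multiple of that of the empirical covariance. It therefore leaves open what the structure is worth statistically.

Sharper bounds are known under light tails. Tsiligkaridis and Hero [22] treat Gaussian data. Puchkin and Rakhuba [17] give dimension-free bounds when the factors are positive semi-definite and the data satisfy a Hanson–Wright condition, and Patarusau et al. [15] treat three factors. These analyses are tied to the algebra of low-rank matrices and tensors.

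For general models, the available theory is based on entropy. Peng, Prasadan and Neykov [16] obtain minimax rates for heavy-tailed means in star-shaped sets, and Ozminkowski, Jiang and Neykov [13] obtain near-minimax rates for constrained Gaussian covariances under contamination. Both require $N$ to exceed the local entropy of the model. This reflects the usual method of proof: under heavy tails, a test based on $N$ observations errs with probability $e^{-O(N)}$, so a union bound handles only $e^{O(N)}$ candidates. For surfaces the requirement reads $N\gtrsim RK^2$, at which point the empirical covariance is already accurate. Uniform mean estimators do not remove the difficulty. Their guarantees involve a Rademacher average of the data [11], or an oracle for $L_2$ distances [4], which here means knowledge of the fourth-moment operator.

We show that $N$ observations suffice for any model of entropy up to order $N^2$. Our contributions are as follows.

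1. For every model $\mathcal M$ of dimension $d$ we prove the oracle inequality
$$\mathbb E\|\widehat C-C\|_2^2\le 2\inf_{G\in\mathcal M}\|C-G\|_2^2+c\,\big(\mathbb E\langle X,X'\rangle^4\big)^{1/2}\,\frac{\sqrt d}{N},$$
where $X'$ is an independent copy of $X$ (Theorem 1). No condition links $d$ and $N$. The rate cannot be improved, even for Gaussian data (Theorem 2).

2. For the expansion (1.1), the variance term is of exact order $K\sqrt R/N$, and $R$ can be chosen from the data (Corollary 1). With $m$ factors, the sample size is at most of order $mK\sqrt{R\log K}$, against $K^m$ for the empirical covariance (Corollary 2).

3. The law holds in the trace norm, up to an additional sample of size $\sqrt d$ times logarithms (Theorem 3).

4. For separable expansions we give a trace-norm optimal estimator with the computational cost of the method of [14], under a variance condition on quadratic forms (Theorem 4). The unweighted method can need $K$ times as many observations (Proposition 2).

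The estimator behind Theorems 1 and 3 solves a convex program of exponential size, and we do not claim that it is computationally efficient. Our bounds are optimal in the worst case. For Gaussian data with a flat spectrum, those of [17, 22] can be smaller.

## 2 Mathematical Background

Let $\mathcal H$ be a real separable Hilbert space, and let $\|\cdot\|_q$ denote the Schatten norms. Thus $q=1,2,\infty$ give the trace, Hilbert–Schmidt and operator norms. The letter $c$ denotes positive absolute constants that may change from line to line.

Throughout, $\mathbb E\|X\|^4<\infty$ and $C=\mathbb E\,X\otimes X$. This is the covariance when $X$ is centred. If the mean is unknown, one may work with the differences $(X_{2i}-X_{2i-1})/\sqrt2$. We put

$$v(X)=\big(\mathbb E\langle X,X'\rangle^4\big)^{1/2}\le\mathbb E\|X\|^4 .$$

Let $\Gamma=\mathbb E\,Y\otimes Y$ be the second-moment operator of $Y=X\otimes X$. Then $\|\Gamma\|_2^2=\mathbb E\langle Y,Y'\rangle^2$, so $v(X)=\|\Gamma\|_2$. In particular $\|C\|_2^2\le\|\Gamma\|_\infty\le v(X)$.

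We say that $X$ has *kurtosis at most* $\kappa$ if $\mathbb E\langle X,u\rangle^4\le\kappa(\mathbb E\langle X,u\rangle^2)^2$ for all $u$. This property is preserved by linear maps, and centred Gaussians have $\kappa=3$. If $(\lambda_j,e_j)$ are the eigenpairs of $C$, conditioning on $X'$ and using Minkowski's inequality gives

$$v(X)^2\le\kappa\,\mathbb E\Big(\sum_j\lambda_j\langle X',e_j\rangle^2\Big)^2\le\kappa^2\Big(\sum_j\lambda_j^2\Big)^2,\qquad\text{that is,}\quad v(X)\le\kappa\|C\|_2^2. \tag{2.1}$$

On $\mathcal H=\mathbb R^{K_1\times K_2}$, let $(A\,\tilde\otimes\,B)X=AXB^\top$. An operator is *$R$-separable* if it is a sum of at most $R$ such terms. The rearrangement $\mathcal R(A\,\tilde\otimes\,B)=\operatorname{vec}(A)\operatorname{vec}(B)^\top$ of Van Loan and Pitsianis [23] extends to a Hilbert–Schmidt isometry. It maps $R$-separable operators to matrices of rank at most $R$. The scores $\sigma_r$ in (1.1) are the singular values of $\mathcal R(C)$, and $\mathcal R(X\otimes X)$ is the Kronecker product of the matrix $X$ with itself.

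In finite dimension, a positive definite $W$ defines the Euclidean norm $\|G\|_W=\|W^{-1/4}GW^{-1/4}\|_2$.

**Lemma 1.** *Let $a>0$.*

1. $\|G\|_1\le(\operatorname{tr}W)^{1/2}\|G\|_W$.
2. *If $W'\succeq aW$, then $\|G\|_{W'}\le a^{-1/2}\|G\|_W$.*
3. *If $0\preceq G\preceq aW$, then $\|G\|_W^2\le a\operatorname{tr}G$.*

## 3 Methodology

### 3.1 The Dimension of a Model

A model is any non-empty set $\mathcal M$ of Hilbert–Schmidt operators. We measure its size by a version of the Gaussian width of its tangent cones, as in [6]. Below, $\xi$ is a standard Gaussian vector in the span of the finite set concerned.

**Definition 1.** Let $d\ge1$. The model $\mathcal M$ has *dimension at most $d$* if, for every finite $\mathcal F\subset\mathcal M$ and every $G\in\mathcal F$,

$$\mathbb E\max_{G'\in\mathcal F\setminus\{G\}}\frac{\langle G'-G,\xi\rangle^2}{\|G'-G\|_2^2}\le d .$$

**Lemma 2.** *The following bounds on the dimension hold.*

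1. *For a finite model: $4\log(2|\mathcal M|)$.*
2. *For a subset of a $D$-dimensional linear space: $D$.*
3. *For the $R$-separable operators on $\mathbb R^{K_1\times K_2}$: $10RK^2$.*
4. *For a subset of the image of a polynomial map $\mathbb R^D\to\mathbb R^n$ of degree at most $m$: $cD\log(2mn)$.*

### 3.2 Estimation in a General Model

The natural estimator is the point of $\mathcal M$ nearest to the empirical covariance $\widehat C_N=N^{-1}\sum_iX_i\otimes X_i$. It does not obey the square-root law.

**Example 1.** Let $X$ be uniform on a set of $O(p^2)$ vectors in $\{\pm1\}^p$ whose coordinates are four-wise independent and unbiased [1]. Then $C=I$ and $\kappa\le3$. Let $\mathcal M$ consist of $I$ and all possible values of $\widehat C_N$, so that $\log|\mathcal M|\le cN\log p$. Least squares returns $\widehat C_N$, whose mean squared relative error is $(p-1)/N$. Theorem 1 below gives $c\sqrt{(\log p)/N}$.

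Our estimator is built differently. We replace $\mathcal M$ by a fine finite subset, project each $X_i\otimes X_i$ on the span of that subset, and round the result to a point $Y_i$ of a finite set $\mathcal Y$. For a law $P$ on $\mathcal Y$, write $\mu_P=\mathbb E_PY$ and $\Gamma_P=\mathbb E_P\,Y\otimes Y$. The estimator is a map $a:\mathcal Y^N\to\operatorname{conv}\mathcal Y$ that minimises the convex function

$$\sup_{P:\ \|\Gamma_P\|_2\le v}\Big\{\mathbb E_P\|a(Y_1,\dots,Y_N)-\mu_P\|^2-\beta\min_{G\in\mathcal M}\|\mu_P-G\|^2\Big\}, \tag{3.1}$$

with $\beta=1$ or $2$. Appendix C describes the discretisation.

By the minimax theorem, it is enough to bound the posterior variance of $\mu_P$ under every prior. The idea is the following. If the posterior variance is $\varepsilon^2$, then two future observations are dependent, with mutual information at least $\varepsilon^4/(4v^2)$. That mutual information is minus the *second* difference of the information accumulated about $P$. Summing twice, $N$ observations must carry about $N^2\varepsilon^4/v^2$ nats. If only $d$ nats are available, then $\varepsilon^2\lesssim v\sqrt d/N$.

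The identity for second differences is used by Reeves and Pfister [19] in compressed sensing, and is related to correlation rounding [18]. On its own it is not enough here, because the model restricts only $\mu_P$, while $P$ may have arbitrarily large entropy. The data can go on being informative about irrelevant features of $P$. We resolve this by applying the identity to *simulated* observations, which have no such features, and then using those observations as a shorter description of the parameter.

### 3.3 The Reweighted Separable Expansion

For surfaces there is also a practical estimator. Let $N=2n$. The first half of the sample gives the partial traces, as in [2]:

$$\widehat A=\frac1n\sum_{i\le n}X_iX_i^\top,\qquad \widehat B=\frac1n\sum_{i\le n}X_i^\top X_i,\qquad \hat t=\operatorname{tr}\widehat A=\operatorname{tr}\widehat B .$$

With the convention $0/0=0$, put

$$W_1=\widehat A/\hat t+I/K_1,\qquad W_2=\widehat B/\hat t+I/K_2,\qquad W=W_1\,\tilde\otimes\,W_2 .$$

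Let $\widetilde G$ be a best $R$-separable approximation, in Hilbert–Schmidt norm, of the empirical covariance of the surfaces $W_1^{-1/4}X_iW_2^{-1/4}$, $n<i\le N$. We define

$$\widetilde C_{R,N}=W^{1/4}\,\widetilde G\,W^{1/4}. \tag{3.2}$$

This operator is $R$-separable. It is obtained by running the data-level power iteration of [14] on the transformed surfaces, at an extra cost of $O(NK^3)$ operations. Fourth roots of partial traces also appear, for another purpose, in the optimiser of Gupta, Koren and Singer [7].

## 4 Non-asymptotic Theory

### 4.1 General Models

**Theorem 1 (square-root law).** *Let $\mathcal M$ have dimension at most $d$, and let $v>0$ and $N\ge1$. There is an estimator $\widehat C$, depending only on $\mathcal M$, $v$ and the sample, such that for every distribution with $v(X)\le v$,*

$$\mathbb E\|\widehat C-C\|_2^2\le2\inf_{G\in\mathcal M}\|C-G\|_2^2+c\,\frac{v\sqrt d}{N}. \tag{4.1}$$

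*If $2\le|\mathcal M|<\infty$, there is also an estimator with*

$$\mathbb E\|\widehat C-C\|_2^2\le\min_{G\in\mathcal M}\|C-G\|_2^2+100\,\frac{v\sqrt{\log|\mathcal M|}}{N}. \tag{4.2}$$

By (2.1), a covariance in $\mathcal M$ is thus estimated to relative error $\varepsilon$ from $c\kappa\sqrt d/\varepsilon^2$ observations, given $\|C\|_2$ up to a constant factor. Projection on the positive semi-definite cone does not increase the error, so $\widehat C$ may be taken to be a valid covariance.

**Remark 1.** The proof uses nothing about the form of $X\otimes X$. Both bounds hold for the mean of any square-integrable random element $Y$ of a separable Hilbert space with $\mathbb E\langle Y,Y'\rangle^2\le v^2$.

In finite dimension, neither $v$ nor the best model needs to be known.

**Proposition 1.** *Let $\mathcal H=\mathbb R^p$ and $N\ge3$, and let $\mathcal M_j$ have dimension at most $d_j$ for $j\le J$. There is an estimator such that, for every distribution with $\mathbb E\|X\|^4<\infty$,*

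$$\mathbb E\|\widehat C-C\|_2^2\le c\min_{j\le J}\Big\{\inf_{G\in\mathcal M_j}\|C-G\|_2^2+\frac{v(X)\sqrt{d_j+J\log(Np)}}{N}\Big\}.$$

The matching lower bound is the classical one for an unstructured covariance. We prove it in both norms for completeness.

**Theorem 2.** *For all $D,N\ge1$ there is a family $\mathcal G$ of at most $2^{D^2}$ covariance matrices of size $D\times D$, with spectra in $[1/2,3/2]$, such that every estimator based on $N$ centred Gaussian observations satisfies*

$$\max_{C\in\mathcal G}\mathbb E\|\widehat C-C\|_2^2\ge cD\min\Big\{1,\frac DN\Big\},\qquad \max_{C\in\mathcal G}\mathbb E\|\widehat C-C\|_1\ge cD\min\Big\{1,\sqrt{\frac DN}\Big\}.$$

Take $D=\lfloor\sqrt d\rfloor$. Then $\mathcal G$ has dimension at most $d$, and $v(X)\le7D$ on $\mathcal G$. Hence the rates in (4.1) and (4.2) are sharp for $N\ge\sqrt d$. For smaller $N$, the zero estimator already has squared error at most $v$.

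### 4.2 Separable Expansions

**Corollary 1.** *Let $\mathcal H=\mathbb R^{K_1\times K_2}$, $1\le R\le\min(K_1,K_2)^2$ and $\kappa\ge3$. Consider all distributions of kurtosis at most $\kappa$ whose covariance is $R$-separable with $\|C\|_2\le1$. Up to factors depending only on $\kappa$,*

$$\inf_{\widehat C}\ \sup\ \mathbb E\|\widehat C-C\|_2^2\asymp\min\Big\{1,\frac{K\sqrt R}{N}\Big\}.$$

*Moreover, for $N\ge3$ there is an estimator with no tuning parameter such that, for every distribution with a finite fourth moment,*

$$\mathbb E\|\widehat C-C\|_2^2\le c\min_{R\ge1}\Big\{\sum_{r>R}\sigma_r^2+v(X)\,\frac{K\sqrt R+\log N}{N}\Big\}.$$

This is the bias–variance trade-off in $R$, with no dependence on gaps between the scores. On a square grid, the variance term rises from $K/N$ under separability to the unstructured rate $K^2/N$ at $R=K^2$.

**Corollary 2.** *Let $K,m\ge2$ and $\mathcal H=(\mathbb R^K)^{\otimes m}$. Consider all distributions of kurtosis at most $\kappa\ge3$ for which $\|C\|_2\le1$ and $C$ is a sum of $R$ products of $m$ matrices of size $K\times K$. The minimax squared Hilbert–Schmidt risk is at most $c\kappa\,mK\sqrt{R\log K}/N$. For $R\le K^2$ it is at least $c\min\{1,K\sqrt R/N\}$.*

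The number of replicates thus grows at most linearly with the dimension $m$ of the domain. The empirical covariance needs order $K^m$ replicates already for white Gaussian noise.

### 4.3 The Trace Norm

Covariances are trace class, and the trace norm controls the law of a Gaussian process. By the Powers–Størmer inequality, the squared 2-Wasserstein distance between $\mathcal N(0,C)$ and $\mathcal N(0,G)$ is at most $\|C^{1/2}-G^{1/2}\|_2^2\le\|C-G\|_1$.

**Theorem 3.** *Let $\mathcal H=\mathbb R^p$ with $p\ge2$, and let $L=\lceil\log_2p\rceil$. Suppose that $A\mathcal MA$ has dimension at most $d$ for every positive definite $A$. If $0<\varepsilon<1$ and*

$$N\ge c\,\kappa\sqrt d\,\big(\varepsilon^{-2}+L\log(2L)\big),$$

*then there is a positive semi-definite estimator with $\mathbb E\|\widehat C-C\|_1\le\varepsilon$ for every distribution of kurtosis at most $\kappa$ such that $C\in\mathcal M$ and $\operatorname{tr}C\le1$.*

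Bounds 1, 2 and 4 of Lemma 2 are unchanged by linear maps, so the theorem applies to all such models. By Theorem 2, the term $\sqrt d/\varepsilon^2$ is necessary in general.

For separable expansions, the logarithms and the computational cost can both be removed. We assume that, for every symmetric operator $M$,

$$\operatorname{Var}\langle X,MX\rangle\le\gamma\,\|C^{1/2}MC^{1/2}\|_2^2. \tag{4.3}$$

This condition is preserved by linear maps. It holds with $\gamma=2$ for centred Gaussians, and with $\gamma=\max(2,\kappa-1)$ when the principal component scores are centred and independent with kurtosis at most $\kappa$.

**Theorem 4.** *Under (4.3), if $N=2n$ with $n\ge K$, the estimator (3.2) satisfies*

$$\mathbb E\|\widetilde C_{R,N}-C\|_1\le6\sqrt{K_1K_2}\Big(\sum_{r>R}\sigma_r^2\Big)^{1/2}+c_\gamma\operatorname{tr}(C)\sqrt{\frac{K\sqrt R}{N}},$$

*where $c_\gamma$ depends only on $\gamma$. For $\gamma\ge2$ and $R\le\min(K_1,K_2)^2$, the minimax trace-norm risk over distributions satisfying (4.3) with $R$-separable covariance of trace at most one is of order $\min\{1,(K\sqrt R/N)^{1/2}\}$.*

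The reweighting cannot be omitted. Let $\widehat C_{R,N}$ denote the estimator of [14], that is, a best $R$-separable approximation of $\widehat C_N$.

**Proposition 2.** *There is $c>0$ such that, whenever $K_1=K_2=K$ and $2\le N\le cK^2$, some Gaussian law with a $2$-separable covariance of trace one satisfies $\mathbb P(\|\widehat C_{2,N}-C\|_1\ge1/2)\ge4/5$.*

## 5 Appendices

Appendix A proves the two preliminary lemmas. Appendix B contains the information-theoretic argument, which is the core of the paper. Appendices C and D derive the upper and lower bounds.

### A Proofs of the Results in Sections 2 and 3

*Proof of Lemma 1.* Part 1 is Hölder's inequality with exponents $4,2,4$. For part 2, operator monotonicity of the square root gives $W'^{-1/2}\preceq a^{-1/2}W^{-1/2}$. Hence $\|W'^{-1/4}W^{1/4}\|_\infty\le a^{-1/4}$, and we use this on both sides of $G$. For part 3, $\|G\|_W^2=\operatorname{tr}(W^{-1/2}GW^{-1/2}G)$ and $W^{-1/2}GW^{-1/2}\preceq aI$. ∎

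*Proof of Lemma 2.* A standard normal $g$ has $\mathbb Ee^{g^2/4}=\sqrt2$. By Jensen's inequality, the expected maximum of $M$ squared standard normals is at most $4\log(2M)$, which gives part 1. Part 2 follows from Cauchy–Schwarz.

For part 3, view $\xi$ as a $K_1^2\times K_2^2$ Gaussian matrix. Since $\mathcal R(G'-G)$ has rank at most $2R$, each ratio in Definition 1 is at most $2R\|\xi\|_\infty^2$. Also $\mathbb E\|\xi\|_\infty^2\le(K_1+K_2)^2+1\le5K^2$.

For part 4, let $f$ be the polynomial map. The normalised differences are unit vectors of the form $u=t(f(\theta)-G)$, whose coordinates have degree at most $m+1$ in the $D+1$ variables $(t,\theta)$. We use Warren's theorem [24], in the form that allows zero signs: $s$ real polynomials of degree at most $k$ in $D'$ variables have at most $(8eks)^{D'}$ sign patterns. Apply it to the polynomials $u_i-j/n$, for $i\le n$ and integers $|j|\le n$. Two unit vectors with the same pattern are within $n^{-1/2}$ of each other. Choosing one unit vector per pattern gives a net of log-cardinality at most $cD\log(2mn)$. Finally,

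$$\max_u\langle u,\xi\rangle^2\le2\max_{u\in\text{net}}\langle u,\xi\rangle^2+2\|\xi\|^2/n,$$

and the bound on Gaussian maxima applies. ∎

### B Information Bounds

In this appendix $\mathcal Y$ is a finite subset of a Euclidean space, and $\mathcal P$ is the set of laws $P$ on $\mathcal Y$ with $\|\Gamma_P\|_2\le v$. The set $\mathcal P$ is **convex**, because $\Gamma_P$ is linear in $P$.

We let $P$ be a random element of $\mathcal P$ taking finitely many values, and write $\mu=\mu_P$. For a random vector $\zeta$ and a random element $T$, put

$$\mathsf V(\zeta\mid T)=\mathbb E\big\|\zeta-\mathbb E[\zeta\mid T]\big\|^2 .$$

This number does not increase when more conditioning is added. Mutual information is measured in nats, and $Y^n=(Y_1,\dots,Y_n)$. All information quantities below are finite, since one argument always takes finitely many values.

**Lemma B.1 (two observations).** *Let $\nu$ be a random element of $\mathcal P$, and let $Z,Z'$ be conditionally independent with law $\nu$. Then*

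$$\mathbb E\|\mu_\nu-\mathbb E\mu_\nu\|^2\le2v\sqrt{I(Z;Z')}.$$

*Proof.* Let $p$ be the law of $(Z,Z')$, let $q$ be the product of its marginals, and let $\varphi(z,z')=\langle z,z'\rangle$. Then

$$\mathbb E_p\varphi-\mathbb E_q\varphi=\mathbb E\|\mu_\nu\|^2-\|\mathbb E\mu_\nu\|^2,$$

which is the left-hand side of the claim. Also $\mathbb E_p\varphi^2=\mathbb E\|\Gamma_\nu\|_2^2\le v^2$ and $\mathbb E_q\varphi^2=\|\mathbb E\Gamma_\nu\|_2^2\le v^2$. By Cauchy–Schwarz,

$$\sum\varphi\,(p-q)=\sum\varphi\,(\sqrt p+\sqrt q)(\sqrt p-\sqrt q)\le2v\Big(\sum(\sqrt p-\sqrt q)^2\Big)^{1/2}.$$

The last sum is at most $\mathrm{KL}(p\,\|\,q)=I(Z;Z')$. ∎

The next lemma says that a description $U$ of $P$ can be shortened whenever a new observation carries little information about $U$.

**Lemma B.2 (compression).** *Let $S$ and $U$ be random elements, let $Y$ have law $P$ conditionally on $(P,S,U)$, and put $b=I(U;Y\mid S)$. For every integer $k\ge0$ there is a random element $U'$, generated from $(S,U)$ and independent randomness, such that*

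$$I(P;U'\mid S)\le kb,\qquad \mathsf V(\mu\mid S,U')\le\mathsf V(\mu\mid S,U)+2v\sqrt{\frac b{k+1}} .$$

*Proof.* Let $\nu=\mathbb E[P\mid S,U]$. It belongs to $\mathcal P$ by convexity, and its mean is $\bar\mu=\mathbb E[\mu\mid S,U]$. Given $(S,U)$, draw $Z_1,Z_2,\dots$ independently from $\nu$, and independently of everything else. We take $U'=Z^k$.

Put $b_j=I(U;Z_{j+1}\mid S,Z^j)$. Then $b_0=b$, because $(S,U,Z_1)$ and $(S,U,Y)$ have the same law. Expand $I\big((U,Z_{j+1});Z_{j+2}\mid S,Z^j\big)$ by the chain rule in both orders. Since the $Z_i$ are i.i.d. given $(S,U)$, we obtain

$$b_j=I(Z_{j+1};Z_{j+2}\mid S,Z^j)+b_{j+1}. \tag{B.1}$$

Thus $b_j$ is non-increasing. By data processing,

$$I(P;Z^k\mid S)\le I(U;Z^k\mid S)=\sum_{j<k}b_j\le kb .$$

Now let $w_j=\mathsf V(\bar\mu\mid S,Z^j)$, which is also non-increasing. Apply Lemma B.1 conditionally on $(S,Z^j)$ and average. Jensen's inequality and (B.1) give $w_j^2\le4v^2(b_j-b_{j+1})$. Summing over $j=0,\dots,k$ yields

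$$(k+1)\,w_k^2\le4v^2b .$$

Finally, $\bar\mu=\mathbb E[\mu\mid S,U,Z^k]$. By Pythagoras, $\mathsf V(\mu\mid S,Z^k)=\mathsf V(\mu\mid S,U)+w_k$. ∎

**Proposition B.1.** *Let $T$ and $U$ be random elements, and suppose that $Y_1,Y_2,\dots$ are i.i.d. with law $P$ conditionally on $(P,T,U)$. Then, for every $N\ge0$,*

$$\mathsf V(\mu\mid T,Y^N)\le\mathsf V(\mu\mid T,U)+\frac{80\,v\sqrt{I(P;U\mid T)}}{N+1}.$$

In words, $N$ observations are nearly as useful as any message about $P$ that carries much less than $N^2$ nats.

*Proof.* We use induction on $N$, for all $(T,U)$ simultaneously. Put $r=I(P;U\mid T)$. By data processing, $I(U;Y^\ell\mid T)\le r$ for every $\ell$.

Lemma B.2 with $S=T$ and $k=0$ gives $\mathsf V(\mu\mid T)\le\mathsf V(\mu\mid T,U)+2v\sqrt r$. This settles $N\le4$.

Let $N\ge5$ and $\ell=\lceil N/4\rceil$. By the chain rule,

$$\sum_{n<\ell}I(U;Y_{n+1}\mid T,Y^n)=I(U;Y^\ell\mid T)\le r .$$

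Fix an index $n<\ell$ whose term $b$ is at most $r/\ell$. Apply Lemma B.2 with $S=(T,Y^n)$, $Y=Y_{n+1}$ and $k=\lfloor\ell/4\rfloor$. Since $k\le\ell/4<k+1$, it provides $U'$ with

$$I(P;U'\mid S)\le\frac r4,\qquad \mathsf V(\mu\mid S,U')\le\mathsf V(\mu\mid T,U)+\frac{4v\sqrt r}{\ell}.$$

The observations $Y_{\ell+1},\dots,Y_N$ are i.i.d. with law $P$ given $(P,S,U')$, and there are fewer than $N$ of them. The induction hypothesis for $(S,U')$ gives

$$\mathsf V(\mu\mid T,Y^N)\le\mathsf V(\mu\mid S,Y_{\ell+1},\dots,Y_N)\le\mathsf V(\mu\mid T,U)+\frac{4v\sqrt r}{\ell}+\frac{40\,v\sqrt r}{N-\ell+1}.$$

For $N\ge5$ we have $4/\ell\le16/N\le20/(N+1)$ and $N-\ell+1\ge(3N+1)/4\ge\frac23(N+1)$. The last two terms therefore add up to at most $80v\sqrt r/(N+1)$. ∎

**Proposition B.2.** *Let $\mathcal M$ be a finite subset of the Euclidean space, of dimension at most $d$. Put $B=\mathbb E\min_{G\in\mathcal M}\|\mu-G\|^2$ and $V_N=\mathsf V(\mu\mid Y^N)$. Then*

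$$V_N\le B+\frac{80\,v\sqrt{\log|\mathcal M|}}{N+1}\qquad\text{and}\qquad V_N\le2B+\frac{2100\,v\sqrt d}{N+1}.$$

*Proof.* Let $g=g(P)$ be a point of $\mathcal M$ nearest to $\mu$. The first bound is Proposition B.1 with $T$ constant and $U=g$.

We prove the second bound by induction on $N$. For $N=0$ it holds because $\|\mu\|^2\le\|\Gamma_P\|_\infty\le v$. Let $N\ge1$, $n=\lfloor N/2\rfloor$ and $T=Y^n$. We may assume $V_n+B>0$. Put

$$U=g+\sigma\xi,\qquad \sigma^2=\frac{V_n+B}{72\,d},$$

where $\xi$ is an independent standard Gaussian vector. Comparing the law of $U$ given $(P,T)$ with $\mathcal N(\mathbb E[\mu\mid T],\sigma^2I)$, we get

$$I(P;U\mid T)\le\frac{\mathbb E\|g-\mathbb E[\mu\mid T]\|^2}{2\sigma^2}\le\frac{B+V_n}{\sigma^2}=72\,d .$$

Let $\hat g$ be a point of $\mathcal M$ nearest to $U$. Then $\|\hat g-g\|^2\le2\sigma\langle\hat g-g,\xi\rangle$, so Definition 1 gives $\mathbb E\|\hat g-g\|^2\le4\sigma^2d$. Hence

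$$\mathsf V(\mu\mid T,U)\le\mathbb E\|\mu-\hat g\|^2\le\tfrac32B+12\sigma^2d=\tfrac53B+\tfrac16V_n .$$

Apply Proposition B.1 to the remaining $N-n$ observations, and the induction hypothesis to $V_n$. Both $n+1$ and $N-n+1$ are at least $(N+1)/2$, so

$$V_N\le2B+\big(700+160\sqrt{72}\big)\frac{v\sqrt d}{N+1}\le2B+\frac{2100\,v\sqrt d}{N+1}.\qquad∎$$

### C Proofs of the Upper Bounds in Section 4

*Proof of Theorem 1.*

**Step 1: finite alphabets.** Work in the setting of Appendix B, with $\mathcal M$ finite. The maps $a:\mathcal Y^N\to\operatorname{conv}\mathcal Y$ form a compact convex set. For each $P$, the expression in braces in (3.1) is convex and continuous in $a$. By Sion's minimax theorem [20], the minimum of (3.1) equals the supremum, over finitely supported priors, of the minimal prior average of that expression. The inner minimum is attained by the posterior mean and equals $V_N-\beta B$. Proposition B.2 therefore bounds the minimum of (3.1) by

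$$\frac{80\,v\sqrt{\log|\mathcal M|}}{N+1}\quad\text{for }\beta=1,\qquad\qquad \frac{2100\,v\sqrt d}{N+1}\quad\text{for }\beta=2 .$$

**Step 2: finite models.** Fix $G_0\in\mathcal M$. Since $\|C\|_2\le\sqrt v$, the infimum in (4.1) may be restricted to points of $\mathcal M$ within $\rho=2(\|G_0\|_2+\sqrt v)$ of $G_0$. By Definition 1, every finite set of such points satisfies $\mathbb E\max\langle G-G_0,\xi\rangle\le\rho\sqrt d$. By Sudakov's inequality, this part of $\mathcal M$ is totally bounded. We may thus replace $\mathcal M$ by a finite subset, changing the infimum by an arbitrarily small amount, uniformly in $C$.

Let $\Pi$ be the orthogonal projection on the span of this finite set, and let $n$ be the dimension of the span. Put $Y=\Pi(X\otimes X)$. Its mean is $\Pi C$, and its second-moment operator $\Pi\Gamma\Pi$ has Hilbert–Schmidt norm at most $v$. For every $G$ in the span,

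$$\|G-C\|_2^2=\|G-\Pi C\|_2^2+\|C-\Pi C\|_2^2 .$$

Since $\beta\ge1$, it suffices to prove the bounds for estimating $\mathbb EY$.

**Step 3: rounding.** We have $\mathbb E\|Y\|^2\le\sqrt n\,v$. Let $q(y)=0$ if $\|y\|>\Lambda$. Otherwise, let $q(y)$ be a nearest point in a fixed finite $\eta$-net of the ball of radius $\Lambda$. Then

$$\|\mathbb Eq(Y)-\mathbb EY\|\le\eta+\frac{\sqrt n\,v}{\Lambda},\qquad \|\mathbb E\,q(Y)\otimes q(Y)\|_2\le v+2\Lambda\eta .$$

For the second bound, note that truncation decreases the second-moment operator in the Loewner order, and that rounding changes $y\otimes y$ by at most $2\Lambda\eta$ in norm.

Apply Step 1 to the $q(Y_i)$, with $v+2\Lambda\eta$ in place of $v$. Choose first $\Lambda$ large and then $\eta$ small. All errors of approximation then become arbitrarily small, uniformly in the distribution. They are absorbed by the slack in the constants. ∎

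The estimator just constructed takes finitely many values. This removes any measurability issue when we apply it below with data-dependent parameters.

*Proof of Proposition 1.* Split the sample into three batches of size $n=\lfloor N/3\rfloor$, and write $v=v(X)$.

Let $M$ be the maximum of $\|X_i\|^2$ over the first batch, rounded up to an integer power of two, or zero if that maximum is zero. Given $M$, put $X^\circ=X\mathbf 1\{\|X\|^2\le M\}$ and $C^\circ=\mathbb E\,X^\circ\otimes X^\circ$. By Cauchy–Schwarz and $\|\Gamma\|_\infty\le v$,

$$\|C-C^\circ\|_2^2\le v\,\mathbb P(\|X\|^2>M\mid M).$$

By exchangeability, the right-hand side has expectation at most $v/(n+1)$. Also $v(X^\circ)\le\min(v,M^2)$.

Apply Theorem 1 to the truncated second batch, for each model and each level $2^{-i}M^2$ with $0\le i\le\lceil\log_2(np)\rceil$. If $M=0$, use the zero estimator. The smallest level not below $v(X^\circ)$ is at most $2v+M^2/(np)$. This has expectation at most $6v$, because $\Gamma$ has rank at most $p^2$ and so

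$$\mathbb EM^2\le4n\,\mathbb E\|X\|^4=4n\operatorname{tr}\Gamma\le4npv .$$

For each $j$, the expected squared error of the best candidate is therefore at most

$$c\inf_{G\in\mathcal M_j}\|C-G\|_2^2+c\,v\sqrt{d_j}/n .$$

There are $J'\le cJ\log(Np)$ candidates. Project the empirical covariance of the third batch on their span, with projection $\Pi$. The conditional risk of the result is at most

$$\|C-\Pi C\|_2^2+\operatorname{tr}(\Pi\Gamma\Pi)/n .$$

The first term is at most the squared error of the best candidate. The second is at most $v\sqrt{J'}/n$. ∎

*Upper bounds in Corollaries 1 and 2.* The minimax bounds follow from Theorem 1, (2.1) and Lemma 2, together with the zero estimator. For Corollary 2, use part 4 of Lemma 2 with $D=RmK^2$ and $n=K^{2m}$.

For the adaptive bound, apply Proposition 1 to $R=1,2,4,\dots$, stopping once $R\ge K^2$. Then $J\le c\log(2K)$ and $\sqrt{J\log(Np)}\le c(K+\log N)$. ∎

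*Proof of Theorem 3.* We improve a weight matrix in $L$ rounds, each using fresh observations. The scheme is in the spirit of the recursive preconditioning of [9].

Suppose that $\operatorname{tr}W\le1$ and $\|C\|_W\le\phi$. By (2.1), $v(W^{-1/4}X)\le\kappa\phi^2$. Apply Theorem 1 to $n$ transformed observations and the model $W^{-1/4}\mathcal MW^{-1/4}$. Transform back, and project in the norm $\|\cdot\|_W$ on the convex set $\{G\succeq0:\operatorname{tr}G\le1\}$. This gives $\widehat G$ with

$$\mathbb E\|\widehat G-C\|_W^2\le c\kappa\phi^2\sqrt d/n. \tag{C.1}$$

With $n$ a large multiple of $\kappa\sqrt d$, the error is at most $\phi/12$ with probability at least $3/4$.

We boost this probability in the usual way [8]. Among $k$ independent copies of $\widehat G$, select the one around which the smallest ball contains more than half of the copies. By Hoeffding's inequality, with probability at least $1-e^{-k/8}$ most copies are within $\phi/12$ of $C$. The selected copy $\widehat G$ is then within $\phi/4$ of $C$.

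Put $W'=(\widehat G+W)/2$, so that $\operatorname{tr}W'\le1$. By parts 2 and 3 of Lemma 1, on this event

$$\|C\|_{W'}\le\|\widehat G\|_{W'}+\|C-\widehat G\|_{W'}\le\sqrt2\,(1+\phi/4),$$

which is at most $\phi/2$ when $\phi\ge10$.

Start from $W=I/p$, for which $\|C\|_W\le\sqrt p$. In round $t=0,\dots,L-1$, use $\phi=\max(10,2^{-t}\sqrt p)$ and $k=\lceil8\log(4L/\varepsilon)\rceil$. With probability at least $1-\varepsilon/4$, the final weight satisfies $\|C\|_W\le10$.

On that event, one more use of (C.1), with $n$ a large multiple of $\kappa\sqrt d/\varepsilon^2$, gives expected trace-norm error at most $\varepsilon/2$ by part 1 of Lemma 1. Off that event the error is at most $2$. The total sample size is as stated, because $L\log(1/\varepsilon)\le L\log L+1/\varepsilon$. ∎

Theorem 4 needs two further estimates.

**Lemma C.1.** *Let $X$ be a random $K_1\times K_2$ matrix, and let $\widehat C_n$ be based on $n$ observations. Then*

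$$\mathbb E\|\mathcal R(\widehat C_n-C)\|_4\le\big(12\,\mathbb E\|X\|_4^4/n\big)^{1/2}.$$

*Under (4.3),*

$$\mathbb E\|XX^\top-\mathbb EXX^\top\|_2^2\le\gamma\|\mathbb EX^\top X\|_2^2,\qquad \mathbb E\|X\|_4^4\le\|\mathbb EXX^\top\|_2^2+\gamma\|\mathbb EX^\top X\|_2^2 .$$

*Proof.* The inequality of Ball, Carlen and Lieb [3] implies

$$\tfrac12\big(\|F+G\|_4^2+\|F-G\|_4^2\big)\le\|F\|_4^2+3\|G\|_4^2 .$$

Iterating it gives $\mathbb E\|\sum_i\epsilon_iF_i\|_4^2\le3\sum_i\|F_i\|_4^2$ for independent signs $\epsilon_i$. The first claim follows by symmetrisation, because $\|\mathcal R(X\otimes X)\|_4=\|X\|_4^2$.

Let $x_i$ be the rows of $X$, and put $C_{ii}=\mathbb E\,x_ix_i^\top$. Apply (4.3) to the symmetric part of $F=e_ie_j^\top\,\tilde\otimes\,I$. Since taking the symmetric part does not increase the Hilbert–Schmidt norm,

$$\operatorname{Var}\langle x_i,x_j\rangle\le\gamma\|C^{1/2}FC^{1/2}\|_2^2=\gamma\operatorname{tr}(C_{ii}C_{jj}).$$

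Summing over $i$ and $j$ gives the second claim. The third follows from $\|X\|_4^4=\|XX^\top\|_2^2$. ∎

*Upper bound in Theorem 4.* Condition on the first half of the sample. Let $Y=W_1^{-1/4}XW_2^{-1/4}$. Its covariance is $C'=W^{-1/4}CW^{-1/4}$, and we write $C'+E$ for the empirical version.

Let $C_R$ be the first $R$ terms of (1.1). Put $G=W^{-1/4}C_RW^{-1/4}$ and $\Delta=\widetilde G-G$. The operator $G$ is $R$-separable, so the optimality of $\widetilde G$ gives

$$\|\Delta\|_2^2\le2\langle\Delta,E\rangle+2\langle\Delta,C'-G\rangle .$$

Since $\mathcal R(\Delta)$ has rank at most $2R$, Hölder's inequality gives $\langle\Delta,E\rangle\le(2R)^{1/4}\|\Delta\|_2\|\mathcal R(E)\|_4$. Therefore

$$\|\widetilde C_{R,N}-C\|_W=\|\widetilde G-C'\|_2\le3\|C-C_R\|_W+2(2R)^{1/4}\|\mathcal R(E)\|_4 .$$

We have $\operatorname{tr}W\le4$ and $W\succeq I/(K_1K_2)$. Put $M_1=\mathbb EYY^\top$ and $M_2=\mathbb EY^\top Y$. By Lemmas 1 and C.1, the conditional expected trace-norm error is at most

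$$6\sqrt{K_1K_2}\,\|C-C_R\|_2+c\,R^{1/4}n^{-1/2}\big(\|M_1\|_2+\sqrt\gamma\,\|M_2\|_2\big).$$

It remains to bound $M_1$ and $M_2$. Let $A=\mathbb EXX^\top$. Since $W_2^{-1/2}\preceq\sqrt K\,I$, we have $M_1\preceq\sqrt K\,W_1^{-1/4}AW_1^{-1/4}$. Since $\widehat A\preceq\hat t\,W_1$ and $W_1\succeq I/K$, Lemma 1 gives

$$\|M_1\|_2\le\sqrt K\,\|A\|_{W_1}\le\sqrt K\big(\hat t+\sqrt K\,\|\widehat A-A\|_2\big).$$

By Lemma C.1, $\mathbb E\|\widehat A-A\|_2^2\le\gamma(\operatorname{tr}C)^2/n$. As $n\ge K$, it follows that

$$\mathbb E\|M_1\|_2\le(1+\sqrt\gamma)\sqrt K\operatorname{tr}C .$$

The same bound holds for $M_2$, which proves the inequality of the theorem. For the minimax statement, use the zero estimator when $N<2K\sqrt R$, and discard one observation when $N$ is odd. ∎

### D Proofs of the Lower Bounds in Section 4

*Proof of Theorem 2.* We use Assouad's method [21] on most of a hypercube. Symmetric $D\times D$ sign matrices form a hypercube of dimension $F=D(D+1)/2$. By the standard net argument, there is an absolute constant $a\ge5$ such that the set $\Omega=\{S:\|S\|_\infty\le a\sqrt D\}$ contains at least three quarters of them. Put

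$$\delta=\frac1{2a\sqrt{\max(N,D)}},\qquad C_S=I+\delta S,\qquad \mathcal G=\{C_S:S\in\Omega\}.$$

The spectra lie in $[1/2,3/2]$. If $S,S'\in\Omega$ are neighbours, the Kullback–Leibler divergence between the two samples is at most

$$6N\|C_S-C_{S'}\|_2^2\le48N\delta^2\le1/2 .$$

By Pinsker's inequality, their total variation distance is at most $1/2$. In each direction of the hypercube, at least half of the edges have both ends in $\Omega$. Hence, for $S$ uniform on $\Omega$, every $\Omega$-valued estimator $\widehat S$ has expected Hamming error $\mathbb E\,h(\widehat S,S)\ge F/8$. Moreover,

$$\|C_{\widehat S}-C_S\|_2^2\ge4\delta^2h(\widehat S,S),\qquad \|C_{\widehat S}-C_S\|_1\ge\frac{\|C_{\widehat S}-C_S\|_2^2}{2a\delta\sqrt D}.$$

Replacing an arbitrary estimator by its nearest point in $\mathcal G$ at most doubles its error. Both claims follow. ∎

*Lower bounds in Corollaries 1 and 2 and in Theorem 4.* Suppose that $K_1=K$, and let $s=\lfloor\sqrt R\rfloor\le K_2$. Every operator supported on $\mathbb R^K\otimes\mathbb R^s$ is a sum of $s^2\le R$ separable terms, one for each matrix unit of the second factor. Apply Theorem 2 on this subspace, with $D=Ks$. Divide the covariances by $\frac32\sqrt D$ for the Hilbert–Schmidt statements, and by $\frac32D$ for the trace-norm statement. With $m>2$ factors, keep a single coordinate in each further factor. ∎

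*Proof of Proposition 2.* Let $k=K-2$, and let $X$ be block diagonal with independent blocks $X^{(1)}$ and $X^{(2)}$. The block $X^{(1)}$ is $2\times2$ with i.i.d. $\mathcal N(0,1/8)$ entries. The block $X^{(2)}$ is $k\times k$ with i.i.d. $\mathcal N(0,1/(2k^2))$ entries. The covariance is $2$-separable, and each block carries trace $1/2$.

The matrix $\mathcal R(\widehat C_N)$ is an average of Kronecker squares of block-diagonal matrices. After reordering, it is therefore block diagonal, with blocks $H_{ab}$ that average the Kronecker products of $X^{(a)}$ and $X^{(b)}$.

The mean of $H_{22}$ has operator norm $1/(2k)$. Lemma C.1 gives $\mathbb E\|X^{(2)}\|_4^4\le3/(4k)$, and hence $\mathbb E\|H_{22}-\mathbb EH_{22}\|_4\le3/\sqrt{kN}$. With probability at least $9/10$,

$$\|H_{22}\|_\infty\le\frac1{2k}+\frac{30}{\sqrt{kN}}. \tag{D.1}$$

The block $H_{11}$ contains the $2\times2$ submatrix $h$ whose entries $h_{ij}$ are the sample averages of $(X^{(1)}_{ij})^2$. These entries are independent, each with law $\chi^2_N/(8N)$. For $N\ge2$, this law has a density bounded by $c\sqrt N$, and it is tight in $(0,\infty)$ uniformly in $N$. Conditioning on all entries except $h_{11}$, we find an absolute constant $c_0>0$ such that, with probability at least $9/10$,

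$$\frac{|\det h|}{\sum_{ij}h_{ij}}\ge\frac{c_0}{\sqrt N}.$$

The left-hand side is a lower bound for the second singular value of $h$, and hence for that of $\mathcal R(\widehat C_N)$.

If $2\le N\le cK^2$ with $c$ small enough, then $c_0/\sqrt N$ exceeds the right-hand side of (D.1). With probability at least $4/5$, every best rank-two approximation of $\mathcal R(\widehat C_N)$ then vanishes on the block $H_{22}$. In that case $\widehat C_{2,N}$ has zero compression to the coordinates of $X^{(2)}$, where $C$ has trace $1/2$. Since compression does not increase the trace norm, $\|\widehat C_{2,N}-C\|_1\ge1/2$. ∎

## References

[1] N. Alon, L. Babai and A. Itai (1986). A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7.

[2] J. Aston, D. Pigoli and S. Tavakoli (2017). Tests for separability in nonparametric covariance operators of random surfaces. *Ann. Statist.* 45.

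[3] K. Ball, E. Carlen and E. Lieb (1994). Sharp uniform convexity and smoothness inequalities for trace norms. *Invent. Math.* 115.

[4] D. Bartl and S. Mendelson (2025). Uniform mean estimation via generic chaining. arXiv:2502.15116.

[5] R. Bhatia (1997). *Matrix Analysis.* Springer. (General reference for the matrix inequalities used.)

[6] V. Chandrasekaran, B. Recht, P. Parrilo and A. Willsky (2012). The convex geometry of linear inverse problems. *Found. Comput. Math.* 12.

[7] V. Gupta, T. Koren and Y. Singer (2018). Shampoo: preconditioned stochastic tensor optimization. *ICML.*

[8] D. Hsu and S. Sabato (2016). Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.* 17.

[9] G. Kamath, J. Li, V. Singhal and J. Ullman (2019). Privately learning high-dimensional distributions. *COLT.*

[10] M. Ledoux and M. Talagrand (1991). *Probability in Banach Spaces.* Springer. (General reference for Sudakov's inequality and symmetrisation.)

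[11] G. Lugosi and S. Mendelson (2019). Near-optimal mean estimators with respect to general norms. *Probab. Theory Related Fields* 175.

[12] T. Cover and J. Thomas (2006). *Elements of Information Theory*, 2nd ed. Wiley. (General reference for the chain rule and data processing.)

[13] S. Ozminkowski, H. Jiang and M. Neykov (2026). Statistical guarantees for covariance estimation with adversarial corruption under constraints. arXiv:2610.10840.

[14] T. Masak, S. Sarkar and V. M. Panaretos (2020). Separable expansions for covariance estimation. arXiv:2007.12175.

[15] A. Patarusau, N. Puchkin, M. Rakhuba and F. Noskov (2025). Dimension-free bounds for covariance estimation with tensor-train structure. arXiv:2510.08174.

[16] T. Peng, A. Prasadan and M. Neykov (2026). Robust mean estimation under star-shaped constraints with heavy-tailed noise. arXiv:2604.05063.

[17] N. Puchkin and M. Rakhuba (2024). Dimension-free structured covariance estimation. *COLT.* arXiv:2402.10032.

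[18] P. Raghavendra and N. Tan (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA.*

[19] G. Reeves and H. Pfister (2016). The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. arXiv:1607.02524.

[20] M. Sion (1958). On general minimax theorems. *Pacific J. Math.* 8.

[21] A. Tsybakov (2009). *Introduction to Nonparametric Estimation.* Springer.

[22] T. Tsiligkaridis and A. Hero (2013). Covariance estimation in high dimensions via Kronecker product expansions. *IEEE Trans. Signal Process.* 61.

[23] C. Van Loan and N. Pitsianis (1993). Approximation with Kronecker products. In *Linear Algebra for Large Scale and Real-Time Applications.* Springer.

[24] H. Warren (1968). Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133.
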